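\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}

\title{Rational cohomology of the trigonal locus in genus 5:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zheng's theorem on the rational cohomology of the moduli space of trigonal curves of genus 5. We replace the classification of singular loci in Gorinov--Vassiliev's method by a study of linear relations among points of the cubic scroll.
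\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the computation of the cohomology of $\T_5\subset\mathcal{M}_5$, the moduli space of smooth non-hyperelliptic curves of genus 5 that carry a $g^1_3$. Varieties are complex and coefficients are rational.

In genus 3 and 4 every non-hyperelliptic curve is trigonal, and the relevant computations are those of Looijenga \cite{Loo} and Tommasi \cite{Tom}. Tommasi used the method of Vassiliev \cite{Vas}, which Gorinov \cite{Gor} had adapted to plane quintics. In genus 5, Wennink \cite{Wen} showed by a sieve that $\T_5$ has $q^{11}+q^{10}-q^8+1$ points over $\mathbf{F}_q$. Zheng then found the individual cohomology groups.

\begin{teo}[Zheng \cite{Zhe}]\label{main}
As mixed Hodge structures,
$$H^{i}(\T_5;\Q)=\begin{cases}
\Q, & i=0;\\
\Q(-1), & i=2;\\
\Q(-3), & i=5;\\
\Q(-11), & i=12;\\
0, & \text{otherwise}.
\end{cases}$$
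\end{teo}

Put $P(Y)=\sum_{i,w}\dim \mathrm{Gr}^W_wH^i(Y)\,\LL^{w/2}t^i$. A one-dimensional Hodge structure is determined by its weight, so the theorem is equivalent to
$$P(\T_5)=1+\LL t^2+\LL^3t^5+\LL^{11}t^{12}.$$

Bergstr\"om and Wennink \cite{BW} have since determined the cohomology of $\mathcal{M}_5$ by computer. For $\T_5$ they refer to \cite{Zhe}, and we know of no other proof. That proof rests on a classification of the singular configurations of curves on the first Hirzebruch surface, with sixty entries in its abridged form, and on the number of conditions that each entry imposes.

We keep the outline of \cite{Zhe}: compute the cohomology of the space of smooth equations, then divide by the group. What we remove is the classification. We view the surface as the cubic scroll in $\PP^4$ and sort sets of singular points by their linear relations. There are three cases.
\begin{itemize}
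\item The set is linearly independent. Then squares of hyperplanes show at once how many conditions it imposes.
\item There are relations, and the points involved lie on a plane conic. A single argument shows that none of these sets contributes.
\item Otherwise Serre duality forces the curve to split into lines and conics. This leaves nine families, each settled in a paragraph, and one of them carries the class of degree 12.
\end{itemize}

The vanishing of twisted cohomology in Lemma \ref{conf} is due to Vassiliev. Alternating spectral sequences like that of Proposition \ref{ss} appear in work of Banerjee \cite{Ban} and of Das and Howe \cite{DH}. The idea of splitting off the cohomology of the group is that of Peters and Steenbrink \cite{PS}. We prove the versions that we need, and we use no result of \cite{Zhe}, \cite{Wen} or \cite{Gor}.

Section 2 fixes the notation. Section 3 sets up the method, and Section 4 applies it to prove Theorem \ref{main}. The families that contribute nothing are checked in Appendix A.

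\section{Preliminaries}

Let $S$ be the blow-up of $\PP^2$ at $o=[0:0:1]$, and let $\pi:S\to\PP^1$ be its ruling. Write $E$ for the exceptional curve, $F$ for a fibre, and
$$L=E+F,\qquad H=E+2F.$$
The system $|H|$ embeds $S$ in $\PP^4$ as the cubic scroll. Spans, hyperplanes and linear independence always refer to this embedding. A class $\alpha E+\beta F$ is effective if and only if $\alpha,\beta\geq0$, and we call $\beta$ its \emph{plane degree}. Pushing forward to $\PP^1$ gives
\begin{equation}\label{van}
H^1(S,\alpha E+\beta F)=0\qquad\text{for }-1\leq\alpha\leq\beta+1.
\end{equation}

The canonical model of a trigonal curve of genus 5 lies on a unique cubic scroll. This scroll is smooth, and the curve has class
\begin{equation}\label{class}
3E+5F=2H+L=H-K_S
\end{equation}
on it \cite{Mar}. Conversely, every smooth curve in this class is trigonal of genus 5. The space $V=H^0(S,3E+5F)$ has dimension 18 and consists of the quintics
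$$f=a_2z^3+a_3z^2+a_4z+a_5,$$
where $a_i$ is a form of degree $i$ in $x,y$. Let $X\subset V$ be the set of equations of smooth curves on $S$. Then $\T_5=X/G$, where $G=\C^*\times\Aut(S)$ acts with finite stabilizers. Since $\Aut(S)=GL_2\ltimes\C^2$, the group $G$ is connected of dimension 7, and $P(G)=(1+\LL t)^2(1+\LL^2t^3)$.

Quotients are taken as stacks. For $\T_5$ this does not change the rational cohomology. The exact sequences and Leray spectral sequences below respect mixed Hodge structures \cite{Del,Sai}.

\subsection{Configuration spaces}

\begin{defin}
Let $B(Z,k)$ be the space of $k$-element subsets of a variety $Z$, and let $\pm\Q$ be the sign local system on it. For a family of configurations $Y\to B(Z,k)$ we put $H^\bullet_\pm(Y)=H_c^\bullet(Y;\pm\Q)$. We call $Y$ \emph{acyclic} if $H^\bullet_\pm(Y)=0$.
\end{defin}

A family is acyclic if it has a stratification with acyclic strata, a morphism with acyclic fibres, or an acyclic finite cover. A vector bundle over an acyclic family is acyclic, and so is a principal bundle under a connected group.

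\begin{lem}\label{conf}
If $H_c^\bullet(Z)$ lies in even degrees, then $H_\pm^\bullet(B(Z,k))=\bigwedge^kH_c^\bullet(Z)$. In particular $B(\C,k)$, $B(\PP^1,k)$ and $B(S,k)$ are acyclic for $k\geq2$, $k\geq3$ and $k\geq5$ respectively.
\end{lem}
\begin{proof}
Every point on a diagonal of $Z^k$ is fixed by a transposition. Removing the diagonals therefore does not change the sign-isotypic part of $H_c^\bullet(Z^k)=H_c^\bullet(Z)^{\otimes k}$.
\end{proof}

\subsection{Triples of sections}

Call three curves $\Gamma_1,\Gamma_2,\Gamma_3$ with $\Gamma_i\cdot F=1$, possibly reducible, a \emph{good triple} if they meet pairwise transversally and no point lies on all three. Put $D_3=\pi_*(\Gamma_1\cdot\Gamma_2)$, and define $D_1,D_2$ cyclically. A fibre meets the triple in three distinct points exactly when it lies over none of the $D_i$.

\begin{lem}\label{triple}
The good triples of classes $(L,L,L)$, $(L,L,H)$, $(H,H,E)$ or $(H,H,L)$ form a principal $\Aut(S/\PP^1)$-bundle over the space of triples of reduced divisors $D_i$ on $\PP^1$ such that:
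\begin{itemize}
\item the degrees are $(1,1,1)$, $(2,2,1)$, $(1,1,3)$ or $(2,2,3)$ respectively;
\item $D_1\cap D_2\cap D_3=\emptyset$ and, in the last two cases, $D_1\neq D_2$.
\end{itemize}
\end{lem}
\begin{proof}
Write the equation of $\Gamma_i$ as $p_iz+q_i$ with $p_i,q_i$ binary forms. The entries $\delta_i$ of the cross product $\delta=p\times q$ are equations of the $D_i$. No point lies on all three curves if and only if the $\delta_i$ have no common zero. In that case $p,q$ is a basis of the syzygies of $\delta$, and $S$ is the surface $\sum\delta_i\xi_i=0$ in a $\PP^2$-bundle, with $\Gamma_i=\{\xi_i=0\}$. So $\Gamma_1\cap\Gamma_2\cong D_3$ as schemes, and transversality means that the $D_i$ are reduced.

Conversely, take three binary forms $\delta_i$ with no common zero. By the Hilbert--Burch theorem their syzygies have a basis $p,q$ with $p\times q=\delta$, whose degrees add up to $n=\sum\deg\delta_i$. It defines a triple on $S$ when these degrees are $(n\pm1)/2$, that is, when there is no syzygy of degree less than $(n-1)/2$. This is automatic in the first two cases and means $D_1\neq D_2$ in the others. The changes of basis, up to scalars, are the automorphisms of $S$ over $\PP^1$.
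\end{proof}

\section{An alternating form of Vassiliev's method}

For a finite set $A\subset S$, let $V_A\subset V$ be the subspace of sections whose 1-jet vanishes at every point of $A$. Put
$$Y_k=\{(f,A): A\in B(S,k),\ f\in V_A\}.$$
We do not require $A$ to be the whole singular locus of $f$.

\begin{prop}\label{ss}
There is a spectral sequence of mixed Hodge structures
$$\mathsf{E}_1^{k,q}=H^q_\pm(Y_k)\Longrightarrow H_c^{k+q}(X),\qquad k\geq0,$$
in which $d_1$ is the alternating sum of the pull-backs that forget one point.
\end{prop}
\begin{proof}
Let $Z_k\subset V\times S^k$ be the set of $(f,p_1,\dots,p_k)$ with $f$ singular at each $p_i$. For $k\geq1$ these are the fibre powers of the proper surjection $Z_1\to V\setminus X$. By cohomological descent for proper surjections \cite[\S\S5.3, 8]{Del}, the cochain complexes of the $Z_k$, for $k\geq0$, form a resolution on $V$ of the extension by zero of $\Q_X$. This gives a spectral sequence of mixed Hodge structures $H_c^q(Z_k)\Rightarrow H_c^{k+q}(X)$.

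Antisymmetrization in the $p_i$ commutes with the \v{C}ech differential, so it is a projector on this resolution. It is the identity over $X$, where only the term $k=0$ is present, and hence on the abutment. Its image is the required spectral sequence, since the diagonals can be discarded as in Lemma \ref{conf}.
\end{proof}

\subsection{Dividing by the group}

Let $(\lambda,\mu)\in(\C^*)^2$ act by $f\mapsto\lambda f(x,y,\mu z)$, and let $SL_2$ act on $x,y$. The group $(\C^*)^2\times SL_2$ maps isogenously onto a Levi factor of $G$, so the quotient of $X$ by it has the cohomology of $\T_5$. Let $u,v\in H^2(\T_5)$ be the Chern classes of $\lambda,\mu$. The quotient $M$ of $X$ by the subgroup $\{\mu=1\}$ is a $\C^*$-bundle over the full quotient, with Euler class $v$.

\begin{lem}\label{group}
We have $v^2=0$ and $P(X)=(1+\LL t)(1+\LL^2t^3)P(M)$.
\end{lem}
\begin{proof}
A general pencil of curves $C$ in our very ample class has $\chi(S)+C^2-2\chi(C)=4+21+16=41$ singular members. So the discriminant is a semi-invariant of weight $\lambda^{41}\mu^n$ for some integer $n$. It involves more than the coefficients of $a_2$, so $n<123$. It has no zero on $X$, so $41u+nv=0$.

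The semi-invariants $\operatorname{disc}(a_2)$ and $\operatorname{Res}(a_2,a_3)$ have weights $\lambda^2\mu^6$ and $\lambda^5\mu^{13}$. If both vanish, the curve is singular at a point of $E$. Hence $(2u+6v)(5u+13v)=0$, that is, $(123-n)(533-5n)v^2=0$. Thus $v^2=0$.

On $M$ we have $v=0$, and hence $u=0$. Let $\mathcal{W}$ be the standard $SL_2$-bundle on $M$. The hyperplane class of $\PP\mathcal{W}$ satisfies $h^2=-c_2$, where $c_2=c_2(\mathcal{W})$. Smoothness along $z=0$ says that $(\partial_xa_5,\partial_ya_5,a_4)$ is a nowhere vanishing section of $(\mathcal{W}\oplus\OO)\otimes\OO(4)\otimes\lambda$. Therefore $0=4h(16h^2+c_2)=-60c_2h$, and $c_2=0$. The Gysin sequences for the two factors of $\C^*\times SL_2$ now give the formula.
\end{proof}

\section{Application of the method}

\begin{defin}
A point $p$ of a finite set $A\subset S$ is \emph{free} if it is not in the span of $A\setminus\{p\}$. We write $A'$ for the set of free points and call $A_0=A\setminus A'$ the \emph{core} of $A$.
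\end{defin}

The core is the set of points that occur in some linear relation. It has no free points of its own, and it is empty exactly when $A$ is independent.

\begin{lem}\label{free}
Let $V'_A$ be the space of $f\in V_{A_0}$ such that $f|_E$ vanishes doubly at each point of $A'\cap E$. Then
$$\dim V_A=\dim V_A'-3\,|A'\setminus E|-|A'\cap E|.$$
\end{lem}
\begin{proof}
For $p\in A'$ choose $h\in H^0(H)$ vanishing on $A\setminus\{p\}$ but not at $p$. By \eqref{class}, $h^2\ell\in V_{A\setminus\{p\}}$ for every $\ell\in H^0(L)$. If $p\notin E$, these sections realize every 1-jet at $p$. If $p\in E$, those with $\ell|_E=0$ realize every normal derivative at $p$. So the conditions that define $V_A$ in $V_A'$ are independent.
\end{proof}

\subsection{Flexible configurations}

\begin{defin}
A reduced curve $R\subset S$ is \emph{small} if it is contained in a member of $|2L|$, that is, if its class is $\alpha E+\beta F$ with $\alpha,\beta\leq2$. A configuration is \emph{flexible} if its core is non-empty and lies on a small curve. A finite set $A\subset R$ \emph{fills} $R$ if each irreducible component $\Gamma$ of $R$ contains at least $H\cdot\Gamma+2$ points of $A\cup\Sing R$.
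\end{defin}

A member of $|2L|$ is the total transform of a plane conic. Its support is a nodal chain of at most three smooth rational curves, and the middle curve in a chain of three is $E$ or a fibre. So a small curve is a disjoint union of chains, and a connected one has class $E$, $F$, $L$, $H$ or $2L$.

\begin{lem}\label{fill}
\begin{itemize}
\item[a.] The core of a flexible configuration fills some small curve.
\item[b.] Suppose that $A$ fills the small curve $R$. Then $A$ has no free point and has the same span as $R$. Every $f\in V_A$ vanishes on $R$, and every small curve containing $A$ contains $R$.
\end{itemize}
\end{lem}
\begin{proof}
$a$. Let $R$ be a minimal small curve containing the core $A_0$. Each component $\Gamma$ has a point $p\in A_0$ that lies on no other component. Suppose that $\Gamma$ contains at most $H\cdot\Gamma+1$ points of $A_0\cup\Sing R$. Then some section of $H|_\Gamma$ vanishes at all of them except $p$. It extends by zero to $R$, and then to $S$ because $H^1(H-R)=0$ by \eqref{van}. So $p$ is free, a contradiction.

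$b$. We claim that a section $s$ vanishes on $R$ in each of these cases:
\begin{itemize}
\item[(i)] $s\in H^0(H)$ vanishes at all points of $A$ but at most one;
\item[(ii)] $s\in H^0(2L)=H^0(H+E)$ vanishes on $A$;
\item[(iii)] $s\in V_A\subset H^0(2H+L)$.
\end{itemize}
If not, take the union of the components of $R$ on which $s\not\equiv0$. Let $R'$ be one of its connected components, and put $d=H\cdot R'$. Adding the inequalities along the chain $R'$, we find at least $d+2$ points of $A\cup\Sing R$ in the smooth locus of $R'$. Say $b$ of them are nodes of $R$; there $s$ vanishes automatically. In the three cases $s|_{R'}$ has at least
$$d+1,\qquad d+2,\qquad 2d+4-b$$
zeros, while its degree is $d$, $d+E\cdot R'$ and $2d+L\cdot R'$ respectively. The description of small curves gives $E\cdot R'\leq1$ and $b+L\cdot R'\leq3$, so this is impossible.

Only the last assertion remains. Let $R_1\supset A$ be small and contained in $Q\in|2L|$. By (ii), $R\subset Q$. A component of $R$ has at least three points of $A\cup\Sing R$, and $Q_{\mathrm{red}}$ has at most two nodes. So this component has a point of $A$ on no other component of $Q$, and it must belong to $R_1$.
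\end{proof}

\begin{prop}\label{flex}
There is a stratification of $B(S,k)$ in which the flexible configurations form a union of acyclic strata, with $\dim V_A$ and $|A\cap E|$ constant on each.
\end{prop}
\begin{proof}
Stratify first by the dimension of the span of $A$. Being free is then a closed condition on a point, so we can stratify next by $|A_0|$. Now $A_0$ and $A'$ vary algebraically with $A$, and it is a closed condition that $A_0$ lie on a curve of a given class $\gamma\leq2L$. For flexible $A$, let $R$ be the curve filled by $A_0$. By Lemma \ref{fill}, its class is the least such $\gamma$, and it is the only curve of that class through $A_0$. We stratify by this class. Then $A\mapsto(R,A')$ is a morphism on each flexible stratum. By Lemma \ref{fill}.$b$, a non-empty fibre consists of \emph{all} sets $A_0$ of the given size that fill $R$.

Fix such a fibre. Put $\bar R=R$ if $R\in|2L|$, and $\bar R=R\cup E$ otherwise. This curve is small, and it contains $E$ or is disjoint from $E$. Call two sets $A_0$ \emph{alike} if they contain the same nodes of $\bar R$ and the same number of points on each component. Clearly $|A\cap E|$ is constant on a class of alike sets. We show that each class is acyclic and that $\dim V_A$ is constant on it. The proposition then follows on refining the strata by these two semicontinuous functions.

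The curve $\bar R$ has an end or isolated component $\Gamma$ that belongs to $R$. Since $A_0$ fills $R$, either $\Gamma$ contains one node of $\bar R$ and $n\geq2$ other points of $A_0$, or it contains no node and $n\geq3$ points of $A_0$. So the class has a direct factor $B(\C,n)$ or $B(\PP^1,n)$, and it is acyclic by Lemma \ref{conf}.

By Lemma \ref{free} it remains to consider $\dim V'_A$. If $A'\neq\emptyset$, then $R$ does not span $\PP^4$, so $R\notin|2L|$ and $E\subset\bar R$. Also $A'\cap R=\emptyset$. By Lemma \ref{fill}.$b$ we may divide by the equation of $R$. This identifies $V_A'$ with the space of sections $g$ of $\mathcal{N}=\OO(3E+5F-R)$ such that $g$ vanishes on $A_0\setminus\Sing R$ and $g|_E$ vanishes doubly on $A'\cap E$. These conditions say that $g|_{\bar R}$ is a section of $\mathcal{I}\otimes\mathcal{N}$, for an ideal $\mathcal{I}\subset\OO_{\bar R}$ of finite colength. We have $H^1(\mathcal{N}(-\bar R))=0$ by \eqref{van}, so
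$$\dim V_A'=h^0(S,\mathcal{N}(-\bar R))+h^0(\bar R,\mathcal{I}\otimes\mathcal{N}).$$
Passing to an alike set twists $\mathcal{I}$ by a line bundle of degree zero on every component. Such a bundle is trivial on a chain of rational curves.
\end{proof}

\subsection{The remaining configurations}

Let $0\neq f\in V_A$, and let $C$ be the curve of $f$, possibly non-reduced. Remove from $C$ the points of $A$ that are ordinary nodes of $C$. We call the closures of the connected components of what is left the \emph{pieces} of $(f,A)$. The next lemma is a form of the Cayley--Bacharach theorem.

\begin{lem}\label{CB}
A point where two pieces meet belongs to $A_0$. Every other point of $A_0$ lies on a multiple component of $C$.
\end{lem}
\begin{proof}
By \eqref{class} and adjunction, $H^0(S,H)=H^0(C,\omega_C)$. Let $\m\subset\OO_C$ be the ideal of $A$, and consider the exact sequence
$$\operatorname{Hom}(\m,\OO_C)\to\operatorname{Ext}^1(\OO_A,\OO_C)\to H^1(\OO_C).$$
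Its second map is Serre dual to the evaluation of $H^0(\omega_C)$ on $A$. So $p\in A_0$ if and only if some $\phi\in\operatorname{Hom}(\m,\OO_C)$, viewed as a function on $C\setminus A$, is not regular at $p$. The characteristic function of a piece is such a homomorphism, and this proves the first claim.

For $p\in A$ the ideal $\m_p$ is not principal, so $\phi\m_p\subset\m_p$. Hence $\operatorname{Hom}(\m,\OO_C)$ is a finite-dimensional commutative algebra, and it is spanned by nilpotents and idempotents. A nilpotent vanishes away from the multiple components. If an idempotent $\phi$ is not regular at $p$, then locally $f=f_1f_2$, with $\phi=1$ on $\{f_1=0\}$ and $\phi=0$ on $\{f_2=0\}$. The functions $g$ with $g\phi$ regular form the ideal $(f_1,f_2)$. So this ideal is $\m_p$, and $p$ is an ordinary node. Thus an idempotent is constant on each piece, and it is regular except where two pieces meet.
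\end{proof}

Each entry of the following table is a list of classes with sum $3E+5F$. Let $U_i\subset Y_k$ be the set of pairs $(f,A)$ such that $C$ is a sum of reduced curves in the listed classes, these meet pairwise transversally with no three through a point, and $A$ is the set of their mutual intersections. These curves are connected, so they are the pieces of $(f,A)$.

\begin{center}\small
\begin{tabular}{l|lll}
$k=7$ & $U_1: H,H,L$ & $U_2: F,H,2L$ & \\
$k=8$ & $U_3: F,H,H,E$ & $U_4: F,L,L,H$ & $U_5: F,F,L,2L$\\
$k=9$ & $U_6: F,F,L,H,E$ & $U_7: F,F,L,L,L$ & $U_8: F,F,F,2L,E$\\
$k=10$ & $U_9: F,F,F,L,L,E$ & &
\end{tabular}
\end{center}

\begin{prop}\label{rest}
Let $A$ be dependent and $0\neq f\in V_A$. Then either $A$ is flexible or $(f,A)$ lies in some $U_i$, but not both. Each $U_i$ is open in $Y_k$.
\end{prop}
\begin{proof}
Suppose first that $C$ is not reduced. Let $N$ be the reduced union of its multiple components. Choose one of them, $\Gamma$, if possible not a fibre, and let $C'$ be the union of the pieces not containing $\Gamma$. Then $C'\cap\Gamma=\emptyset$, and $A_0\subset N\cup C'$ by Lemma \ref{CB}. We check that $N\cup C'$ is small, so that $A$ is flexible.
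\begin{itemize}
\item If $C'$ is empty, this follows from $2N\leq C$.
\item If $\Gamma$ is a fibre, then $N\cup C'$ consists of fibres. There are at most two. Otherwise $C$ would contain a member of $|3E+F|$, and hence $2E$.
\item In the remaining case, $C\cdot F=3$ forces $\Gamma$ and $C'$ to be disjoint sections, so $\Gamma+C'\sim E+L$. The other components of $C$ are fibres. They meet both pieces, so they are not multiple.
\end{itemize}

Suppose next that $C$ is reduced and has a piece $C_1$ of plane degree at least 3. Since $C_1$ is connected, it is not a sum of fibres. So $C-C_1$ is small, and it contains $A_0$ by Lemma \ref{CB}. Again $A$ is flexible.

Otherwise every piece is reduced and connected of plane degree at most 2. It is then a chain of class $E$, $F$, $L$, $H$ or $2L$. A node of a chain disconnects it, so $A$ consists of the mutual intersections of the pieces. The table lists all ways to write $3E+5F$ as a sum of these classes with $E$ used at most once.

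Now let $(f,A)\in U_i$, so that $A=A_0$. Suppose that $A$ fills a small curve $R$. Then $R\subset C$, and $C-R$ has class $\alpha E+\beta F$ with $1\leq\alpha\leq3\leq\beta$. This class is nef and big, so $C-R$ is connected. None of its singular points is in $A$, so it lies in one piece. This is impossible, because $\beta\geq3$.

Finally, near a point of $U_i$ the curves are reduced and the points of $A$ are ordinary nodes. After blowing up $A$, the strict transforms form a flat family of divisors whose central member is the disjoint union of the pieces. The nearby members are then disjoint unions of divisors in the same homology classes. So $U_i$ is open.
\end{proof}

\subsection{Columns $k\leq5$}

We record a class $\Q(-n)$ in position $(k,q)$ of the spectral sequence by the monomial $\LL^{18-n}t^{36-k-q}$. By Poincar\'e duality, this is its contribution to $P(X)$ if it survives.

For $k\leq5$ we have $V_A\neq0$, so every dependent $A$ is flexible by Proposition \ref{rest}. By Proposition \ref{flex} we may discard these configurations. An independent $A$ has $e\leq2$ points on the line $E$. By Lemma \ref{free}, and since $f|_E=a_2$, these points impose $0$, $3$ or $5$ conditions for $e=0,1,2$, and each other point imposes 3 more. So for fixed $k$ and $e$ we have a vector bundle. By Proposition \ref{flex} again, its base has the same twisted cohomology as $B(E,e)\times B(S\setminus E,k-e)$, namely
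$$\textstyle\bigwedge^eH^\bullet(E)\otimes\bigwedge^{k-e}H_c^\bullet(S\setminus E).$$
Here $H^\bullet(E)=\Q\oplus\Q(-1)$ and $H_c^\bullet(S\setminus E)=\Q(-1)\oplus\Q(-2)$, with $\Q(-n)$ in degree $2n$. All degrees are even, so there is no cancellation between different values of $e$. A class $\Q(-n)$ on the base of a bundle of rank $18-c$ has monomial $\LL^{c-n}t^{2(c-n)-k}$. The columns $k\leq5$ of $\mathsf{E}_1$ therefore add up to
\begin{equation}\label{low}
(1+\LL t)(1+\LL^2t^3)\,(1+\LL^2t^3+\LL^3t^5+\LL^4t^6).
\end{equation}

\subsection{Columns $k\geq6$}

Now every $A$ is dependent. The zero section $B(S,k)$ of $Y_k$ is acyclic. So is the set of pairs with $f\neq0$ and $A$ flexible, by Proposition \ref{flex}. By Proposition \ref{rest}, $H_\pm^\bullet(Y_k)$ is the direct sum of the $H_\pm^\bullet(U_i)$ with $U_i\subset Y_k$.

Let $W\subset U_5$ be the closed subset where the piece of class $2L$ contains $E$. Appendix A shows that $U_1,U_2,U_3,U_7,U_8,U_9$ and $U_5\setminus W$ are acyclic. All that is left is the map
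$$d_1:H_\pm^\bullet(U_4)\oplus H_\pm^\bullet(U_5)\longrightarrow H_\pm^\bullet(U_6)$$
from column 8 to column 9. A pair in $U_6$ has exactly one point whose omission gives a pair in $U_5$, namely the intersection of the pieces of classes $E$ and $H$. Omitting it identifies $U_6$ with $W$. So on the second summand $d_1$ is, up to a non-zero constant, the restriction $H^\bullet_\pm(U_5)\to H^\bullet_\pm(W)$, which is an isomorphism. Thus the columns $k\geq6$ of $\mathsf{E}_2$ reduce to a copy of $H_\pm^\bullet(U_4)$ in column 8.

\begin{lem}\label{top}
$H_\pm^q(U_4)\cong H_c^{q-2}(G)$ for all $q$.
\end{lem}
\begin{proof}
Apply Lemma \ref{triple} to the pieces of classes $(L,L,H)$. Put the remaining piece over $\infty$ and the point $D_3$ at $0$. Then
$$U_4/G=\{(D_1,D_2)\in B(\C,2)^2: 0\notin D_1\cap D_2\}/(\C^*\times\mathfrak{S}_2).$$
The quotient of the whole of $B(\C,2)^2$ is acyclic: normalizing $D_1=\{s-1,s+1\}$ shows that it is finitely covered by $\C\times B(\C,2)$. The closed subset that we remove is given by $D_1=\{0,1\}$ and $D_2=\{0,s\}$ with $s\in\C^*$, modulo $s\mapsto1/s$.

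This involution exchanges the two pieces of class $L$. It swaps the two points over $D_1$ with the two over $D_2$, and it swaps two points over $\infty$. So it is odd on $A$. The twisted cohomology of the removed subset is therefore the anti-invariant part of $H_c^\bullet(\C^*)$, which is $\Q$ in degree 1. Hence $H^\bullet_\pm(U_4/G)$ is $\Q$ in degree 2. As $G$ is connected, the Leray spectral sequence of $U_4\to U_4/G$ gives the lemma.
\end{proof}

By Poincar\'e duality on $G$, these classes add up to
\begin{equation}\label{high}
\LL^{11}t^{12}P(G)=(1+\LL t)(1+\LL^2t^3)\,(\LL^{11}t^{12}+\LL^{12}t^{13}).
\end{equation}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{main}]
Put
$$\Phi=1+\LL^2t^3+\LL^3t^5+\LL^4t^6+\LL^{11}t^{12}+\LL^{12}t^{13}.$$
By Lemma \ref{group}, \eqref{low} and \eqref{high},
$$(1+\LL t)(1+\LL^2t^3)P(M)=P(X)\leq(1+\LL t)(1+\LL^2t^3)\Phi$$
coefficient by coefficient. In particular $\dim H^\bullet(M)\leq6$. The differentials preserve weights, so equality holds at $t=-1$. Six different powers of $\LL$ occur in $\Phi|_{t=-1}$, so $\dim H^\bullet(M)\geq6$. Hence the inequality is an equality, and $P(M)=\Phi$.

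Since $v^2=0$, the space $\mathrm{Gr}^WH^\bullet(\T_5)$ has a homogeneous basis made of single classes $\omega$ with $v\omega=0$ and of pairs $\omega,v\omega$. Let $m$ be the monomial of $\omega$. By the Gysin sequence, a single class contributes $m(1+\LL t)$ to $P(M)$, and a pair contributes $m(1+\LL^2t^3)$. Working up from the lowest term, we see that the only decomposition of $\Phi$ into such terms is
$$\Phi=(1+\LL^2t^3)+\LL^3t^5(1+\LL t)+\LL^{11}t^{12}(1+\LL t).$$
Therefore $P(\T_5)=1+\LL t^2+\LL^3t^5+\LL^{11}t^{12}$.
\end{proof}

\appendix
\section{Acyclic families}

We prove the vanishing statements used in Section 4.4. They do not depend on the scaling of $f$, so we may work with curves instead of equations.

\subsection{The families $U_1$ and $U_3$}

Order the two pieces of class $H$ and apply Lemma \ref{triple}. Fix $D_1\neq D_2$ and, for $U_3$, the piece of class $F$. Then $D_3$ is any set of three points that avoids $D_1\cap D_2$ in the case of $U_1$, or the image of that fibre in the case of $U_3$. So it ranges over $B(\PP^1,3)$ or $B(\C,3)$, and both are acyclic.

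\subsection{The family $U_2$}

Let $Q$ be the piece of class $2L$. The locus $E\subset Q$ is the double cover of $U_3$ that we have just treated. So let $Q$ be a plane conic not through $o$. Take the piece of class $F$ as the line at infinity, and fix it together with the asymptotes of $Q$. In suitable affine coordinates $Q=\{\xi\eta=s\}$ with $s\in\C$. The piece of class $H$ is a conic through $o$. It corresponds bijectively to the set $D$ of four points that it cuts on $Q$, and the only condition on $D\subset Q\cap\C^2$ is that no three points be collinear.

Let $Z$ be the space of all pairs $(s,D)$ with $D$ a set of four points on $\{\xi\eta=s\}$. We must remove from $Z$ the locus where one of the axes contains at least three points. This locus is acyclic, because its strata are $B(\C,n)\times B(\C^*,4-n)$ with $n\geq3$.

It remains to see that $Z$ is acyclic. The locus with at least two points on $\xi=0$ is acyclic for the same reason. On its complement the four coordinates $\xi_j$ are distinct. For given distinct $\xi_j$, the solutions $(s,\eta_1,\dots,\eta_4)$ of $\xi_j\eta_j=s$ form a line. So this complement is a line bundle over $B(\C,4)$, which is acyclic.

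\subsection{The family $U_7$}

Put the two fibres over $0$ and $\infty$. By Lemma \ref{triple}, $U_7/G$ is the quotient of $T\setminus\{1\}$ by $\mathfrak{S}_3\times\mathfrak{S}_2$, where $T=(\C^*)^3/\C^*$ and $\mathfrak{S}_2$ acts by inversion. Exchanging two pieces of the same class induces three transpositions of $A$, so we need the classes on which both factors act by the sign. The fixed point $1$ contributes none. In $H_c^{4-j}(T)\cong\bigwedge^jH_1(T)$ the sign of $\mathfrak{S}_3$ occurs only for $j=2$, and there inversion acts trivially.

\subsection{The families $U_8$ and $U_9$}

Here $f=a_3\cdot((z-\ell)^2-r)$, where $\ell$ and $r\neq0$ are binary forms of degrees 1 and 2. Scaling $r$ is a free action of $\C^*$. A loop around an orbit swaps two points on each of the three fibres $a_3=0$ and fixes the rest of $A$. So $\pm\Q$ is non-trivial on each orbit, and each orbit is acyclic.

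\subsection{The family $U_5\setminus W$}

The argument of A.4 applies to the locus where the piece of class $L$ contains $E$. On the rest, $C$ is a triangle together with a conic, and we can normalize them to
$$xyz=0,\qquad x^2+y^2+z^2+2s_1yz+2s_2xz+2s_3xy=0,\qquad s_j\neq\pm1.$$
So the quotient of this locus by $G$ is the quotient of $(\C\setminus\{\pm1\})^3$ by a finite group, which contains the exchange of $x$ and $y$.

The local system is the exterior product of three copies of the system of $\sqrt{s^2-1}$. The compactly supported cohomology of each copy is one-dimensional and lies in degree 1. So there is a single class. The exchange of $x$ and $y$ acts on it by the product of three signs $-1$: it interchanges the first two factors of degree 1, it swaps the two vertices on $z=0$, and it swaps the two points of the conic on $z=0$. Hence there are no invariants.

\end{document}
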